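# The Optimal Density Regularization for the Primitive Equations of Large-Scale Ocean Dynamics with the Gent-McWilliams-Redi Eddy Parametrization

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We determine how strongly the density must be filtered for the ocean primitive equations with the Gent-McWilliams-Redi parametrization to be well-posed in $H^1$. Korn and Titi proved global well-posedness with a smooth filter, from which their proof takes three derivatives. We prove it for every kernel of bounded variation, that is, whenever the filter maps bounded functions to Lipschitz functions. This order of smoothing is optimal: with the filter $(1-\eta^2\Delta)^{-\sigma/2}$ the system is globally well-posed if and only if $\sigma>1$. For $0\le\sigma\le1$, which includes the unfiltered model, generic initial data admit no strong solution on any time interval. Weak solutions exist globally for every integrable kernel.*

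## 1. Introduction

Global ocean models represent unresolved mesoscale eddies by the isoneutral diffusion of Redi [15] and the eddy-induced advection of Gent and McWilliams [5]. With this closure the primitive equations for the velocity $u=(v,w)$ and the tracers $\Theta=(\theta,S)$, temperature and salinity, read

$$\partial_tv+(u\cdot\nabla)v+\nabla_hp+f_0\vec k\times v-\tfrac1{Re_1}\Delta_hv-\tfrac1{Re_2}\partial_z^2v=0,\qquad \partial_zp+g_0\rho=0,\qquad\nabla\cdot u=0,\tag{1.1}$$

$$\partial_tC+u\cdot\nabla C=\nabla\cdot\big(\mathbb K(x,\nabla\tilde\rho)\nabla C\big)\quad(C=\theta,S),\qquad\rho=\varrho(\theta,S,z),\qquad\tilde\rho=j*(\chi\rho).\tag{1.2}$$

Here $x=(x_1,x_2,z)$, the subscript $h$ marks horizontal components, and $\varrho$ is the equation of state. The mixing tensor $\mathbb K$ is built from the slopes of a filtered density $\tilde\rho$, with kernel $j$ and boundary cut-off $\chi$.

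For the classical primitive equations, weak solutions go back to Lions-Temam-Wang [14]. Global strong solutions are due to Cao-Titi [2], see also Kobelkov [10] and Kukavica-Ziane [13], and Korn [11] treated nonlinear equations of state. For (1.1)-(1.2) the best result known to us is that of Korn-Titi [12], who proved global well-posedness in $H^1$ when $j$ is a smooth mollifier. Their argument needs a gain of three derivatives. They leave open whether two or fewer suffice, and whether the need for a filter comes from the proof or from the model.

We answer both questions. Global well-posedness holds for every $j\in BV(\mathbb R^3)$ (Theorem 5.3). For the fractional Helmholtz filters of order at most one, and without a filter, even local existence of strong solutions fails for generic data (Theorem 5.5). The proofs have three main ingredients.

1. We split the measure $|Dj|$ into a small part and a part that satisfies a trace inequality. Together with the Hölder estimate of Seregin-Silvestre-Šverák-Zlatoš [16], this gives an $H^1$-bound that involves no time derivative of $\mathbb K$.
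2. A weighted Caccioppoli inequality shows that the gradient of a bounded tracer multiplies the parabolic energy space into $L^2$. This gives uniqueness.
3. Below the threshold we exhibit two instabilities. For weak filters, a small density wave induces an arbitrarily strong shear. Without a filter, the tapering of the slope produces backward vertical diffusion.

There is an analogy with the Perona-Malik equation, for which convolution and fractional regularizations were introduced in [3] and [8], and non-existence was studied in [9]. Loss of Sobolev regularity caused by shear flows appears in [4], and Baire's theorem is used in [6] to show that such losses are generic. We borrow these two ideas. In our setting the shear cannot be prescribed, since the tracers generate it themselves.

**Organization of the paper.** Section 2 describes the filters. Sections 3 and 4 specify the thermodynamics and the eddy parametrization. The results are stated in Section 5.1 and proved in Sections 5.2-5.5.

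## 2. Physical and Modelling Background

The eddy closure is meant to respond to the large-scale stratification, which the filter extracts from the density. Convolution with $j\in L^1$ maps $L^\infty$ boundedly to $W^{1,\infty}$ exactly when $\|j(\cdot+y)-j\|_{L^1}=O(|y|)$, that is, when $j\in BV$. This class contains the plain averages over a box or a ball.

To measure the order of smoothing we use the Bessel kernels $G_\sigma$, defined by
$$\widehat G_\sigma(\xi)=(1+\eta^2|\xi|^2)^{-\sigma/2},\qquad\sigma\ge0 .$$
The Helmholtz filter is $G_2$. The Dirac mass $G_0$ gives the unfiltered model. For $\sigma>0$ the kernel is positive, integrable and radially decreasing. For $0<\sigma<3$ one has $|\nabla G_\sigma(y)|\simeq|y|^{\sigma-4}$ near the origin, and $G_\sigma\in W^{1,1}$ for all $\sigma>1$. These facts follow from the representation of $G_\sigma$ as an average of Gaussians [17, Ch. V].

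**The need for a filter.** Ocean models taper the slope where the stratification is weak, see [7]. In [12] the taper acts for $s_0-\epsilon_0\le|\partial_z\tilde\rho|\le s_0$. Without a filter, and with $\varrho$ linear in $(\theta,S)$ and independent of $z$, the vertical component of $\mathbb K\nabla\rho$ in the interior equals
$$-K_Ds_0+\kappa|\nabla_h\rho|^2/s_0\ \text{ at }\partial_z\rho=-s_0,\qquad -K_D(s_0-\epsilon_0)\ \text{ at }\partial_z\rho=-s_0+\epsilon_0 .$$
The parameters are those of Section 4. As soon as $\kappa|\nabla_h\rho|^2>K_Ds_0\epsilon_0$, this component decreases somewhere as a function of $\partial_z\rho$. The equation is then not parabolic, although $\mathbb K$ is positive definite.

## 3. Ocean Thermodynamics

The domain is $\Omega=M\times(-h,0)$, where $M\subset\mathbb R^2$ is bounded and smooth. We write $\|\cdot\|$ for the spatial $L^2$-norm and $L^p_tH^k$ for $L^p(0,T;H^k(\Omega))$.

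**Hypothesis.** The admissible range $I=I_\theta\times I_S$ is a product of non-degenerate compact intervals with $0\in I_\theta$, and $\varrho\in C^\infty(I\times[-h,0])$.

This covers the equation of state of [12], in which $z$ enters through the static pressure. In Theorem 5.5 we also assume $\partial_S\varrho>0$, which says that salt makes water denser. The tracer data are taken from
$$\mathcal D^0=\{\Theta\in L^2(\Omega)^2:\Theta\in I\text{ a.e.}\},\qquad\mathcal D^1=\mathcal D^0\cap H^1(\Omega)^2 .$$
With the $H^1$-distance, $\mathcal D^1$ is a complete metric space. Smooth functions with values in the interior of $I$ are dense in it: extend, truncate, mollify, and contract towards the centre of $I$.

## 4. Ocean Eddy Parametrization

### 4.1 Isoneutral Slopes and Eddy Tensors

Fix $\eta>0$ such that some point of $\Omega$ has distance greater than $2\eta$ from $\partial\Omega$. Let $\pi:\Omega\to[0,1]$ be Lipschitz, with $\pi=0$ at distance $\le\eta$ from $\partial\Omega$ and $\pi=1$ at distance $\ge2\eta$. Let $\chi\in C_c^\infty(\Omega;[0,1])$ equal $1$ at distance $\ge\eta/2$. The function $\chi$ only serves to admit kernels with long tails. If $j$ is supported in $B_{\eta/2}$, then $\tilde\rho=j*\rho$ wherever $\pi\ne0$.

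Let $s_0>\epsilon_0>0$, and let $\Pi$ be smooth and non-decreasing, with $\Pi=0$ on $[0,s_0-\epsilon_0]$ and $\Pi=1$ on $[s_0,\infty)$. For $q=(q_h,q_3)\in\mathbb R^3$ the slope is
$$L(x,q)=-\pi(x)\,\Pi(|q_3|)\,q_h/q_3 .$$
With constants $K_I,K_D,\kappa>0$ and $\mathbf n=(-L,1)/\sqrt{1+|L|^2}$, put
$$\mathbb K_{iso}(L)=K_I\,\mathrm{Id}-(K_I-K_D)\,\mathbf n\otimes\mathbf n,\qquad\mathbb K_{GM}(L)=\kappa\begin{pmatrix}0&-L\\L^T&0\end{pmatrix},$$
and $\mathbb K(x,q)=(\mathbb K_{iso}+\mathbb K_{GM})(L(x,q))$. These are the tensors of [12], with the signs of the weak formulation used there. The small density slope approximation replaces $\mathbb K_{iso}$ by the symmetric matrix with quadratic form
$$\xi\cdot\mathbb K_{iso}^{small}(L)\xi=K_I|\xi_h+L\xi_3|^2+K_D\xi_3^2.\tag{4.1}$$

### 4.2 Properties of the Eddy Parametrization

Fix a radially non-increasing $\zeta\in C_c^\infty(B_1)$ with $\zeta=1$ on $B_{1/2}$. Put $\varphi=\zeta/\int\zeta$ and $\varphi_\ell=\ell^{-3}\varphi(\cdot/\ell)$.

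**Lemma 4.1.** *Let $\mu=\min(K_I,K_D)$. Then $\xi\cdot\mathbb K\xi=\xi\cdot\mathbb K_{iso}\xi\ge\mu|\xi|^2$, $|\mathbb K(x,q)|\le c(1+|q|)$, and*
$$|\mathbb K(x,q)-\mathbb K(x',q')|\le c(1+|q'|)(|q-q'|+|x-x'|).\tag{4.2}$$
*Where $\pi=0$, the tensor equals $\mathbb K_0=\operatorname{diag}(K_I,K_I,K_D)$.*

*Proof.* The matrix $\mathbb K_{iso}$ has eigenvalues $K_I,K_I,K_D$, and $\mathbb K_{GM}$ is skew. Both are globally Lipschitz in $L$. The function $s\mapsto\Pi(|s|)/s$ is bounded and Lipschitz. ∎

**Lemma 4.2 (Splitting of the Kernel).** *Let $j\in BV(\mathbb R^3)$ and $\varepsilon>0$. Then $|Dj|=\nu_1+\nu_2$ with non-negative measures such that $\nu_1(\mathbb R^3)\le\varepsilon$ and*
$$\|\nu_2*f\|_{L^\infty}^2\le c_\varepsilon\|f\|\,\|\nabla f\|\qquad\text{for }f\in H^1(\mathbb R^3).$$
*If $j\in W^{1,1}$, one can achieve $\|\nu_2*f\|_{L^\infty}\le c_\varepsilon\|f\|$ instead.*

*Proof.* The upper two-dimensional density of a finite measure is finite outside an $\mathcal H^2$-null set, and $|Dj|$ vanishes on such sets [1, Theorem 2.56, Lemma 3.76]. Hence the increasing sets
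$$A_m=\{x:|Dj|(B_r(x))\le mr^2\text{ for all }r>0\}$$
cover $\mathbb R^3$ up to a $|Dj|$-null set. Let $\nu_2$ be the restriction of $|Dj|$ to $A_m$, with $m$ so large that the remainder has mass at most $\varepsilon$.

Every ball satisfies $\nu_2(B_r)\le4mr^2$. Thus $\|e^{t\Delta}\nu_2\|_{L^\infty}\le c_\varepsilon t^{-1/2}$, and since the mass is finite, $\|e^{t\Delta}\nu_2\|\le c_\varepsilon t^{-1/4}$. Writing $f=-2\int_0^\infty\Delta e^{2t\Delta}f\,dt$, we get
$$\|\nu_2*f\|_{L^\infty}\le c_\varepsilon\int_0^\infty t^{-1/4}\min\big(t^{-1}\|f\|,t^{-1/2}\|\nabla f\|\big)dt\le c_\varepsilon\|f\|^{1/2}\|\nabla f\|^{1/2}.$$
For $j\in W^{1,1}$ take $\nu_2=\min(|\nabla j|,m)\in L^2$. ∎

Below the threshold, small perturbations of the density change the filtered gradient arbitrarily. We write $\|f\|_*=\|f\|_{L^\infty}+\|f\|_{H^1}$.

**Lemma 4.3.** *Let $0\le\sigma\le1$, $\epsilon>0$, $q\in\mathbb R^3$, and let $B$ be a ball with centre $x_*$. There is $f\in C_c^\infty(B)$ with $f(x_*)=0$, $\|f\|_*\le\epsilon$ and $\nabla(G_\sigma*f)(x_*)=q$.*

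*Proof.* Let $x_*=0$. For $\sigma=0$ take $f=(q\cdot x)\zeta(x/r)$ with $r$ small. For $\sigma>0$ let $r$ be the radius of $B$, and put
$$\omega=\zeta(x/r)-\zeta(x/r'),\qquad f_1=\omega\,q\cdot x/|x|,\qquad 0<r'<r.$$
Since $|x|^{-2}$ is locally integrable, $\|f_1\|_*$ is bounded independently of $r'$. By radial symmetry,
$$\nabla(G_\sigma*f_1)(0)=\Big(\frac13\int|\nabla G_\sigma|\,\omega\Big)q .$$
The factor in parentheses tends to infinity as $r'\to0$, because $\sigma\le1$. Divide $f_1$ by it. ∎

## 5. Regularity Results for the Primitive Equations with Eddy Parametrization

**Boundary Conditions.** We use the homogeneous conditions of [2, 12]. On top and bottom, $\partial_zv=0$ and $w=0$. On the lateral boundary, $v\cdot\vec n=0$ and $\partial_{\vec n}v\times\vec n=0$. The tracers satisfy $\mathbb K_0\nabla C\cdot\vec n=-k_CC$ on the surface $\Gamma_u$ and have no flux elsewhere, with $k_\theta\ge0$ and $k_S=0$.

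**Function Spaces.** Let $V$ be the $H^1$-closure of the smooth fields $v$ that satisfy the boundary conditions and $\nabla_h\cdot\int_{-h}^0v\,dz=0$. We have $w=-\int_{-h}^z\nabla_h\cdot v$. Let $\mathcal L_0=-\nabla\cdot\mathbb K_0\nabla$ with the tracer boundary conditions. Its form domain is $H^1$, and separation of variables gives $\|C\|_{H^2}\le c(\|\mathcal L_0C\|+\|C\|)$. We put
$$X=H^1_tL^2\cap L^2_tD(\mathcal L_0)\subset C([0,T];H^1).$$
A *drift* is a field $u\in L^\infty_tL^2$ with $\int_\Omega u\cdot\nabla\psi=0$ for all $\psi\in H^1$ and almost all $t$.

**Definition 5.1 (Weak and Strong Solutions).** *i)* A weak solution of (1.2) with drift $u$ is a weakly continuous map $\Theta:[0,T]\to\mathcal D^0$ in $L^2_tH^1$ such that, for $C=\theta,S$, all $t$ and all $\psi\in C^\infty(\bar\Omega\times[0,T])$,
$$\int_\Omega C\psi\,\Big|_0^t=\int_0^t\Big(\int_\Omega C\partial_t\psi+(uC-\mathbb K\nabla C)\cdot\nabla\psi-k_C\int_{\Gamma_u}C\psi\Big),\tag{5.1}$$
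$$\tfrac12\|C(t)\|^2+\int_0^t\Big(\int_\Omega\nabla C\cdot\mathbb K_{iso}\nabla C+k_C\int_{\Gamma_u}C^2\Big)\le\tfrac12\|C(0)\|^2.\tag{5.2}$$

*ii)* The pair $(v,\Theta)$ is a weak solution of (1.1)-(1.2) if, in addition, $v\in C([0,T];V)\cap L^2_tH^2$ solves (1.1).

*iii)* It is a strong solution if, moreover, $\Theta\in C([0,T];H^1)\cap L^2_tH^2$.

Thus "weak" refers to the tracers only. The flux in (5.1) is integrable because $\nabla\tilde\rho\in L^2_tL^2$. For strong solutions (5.2) follows from (5.1), since the flux lies in $L^2_tL^2$ by the Gagliardo-Nirenberg inequality
$$\|\nabla f\|_{L^4}^2\le c\|f\|_{L^\infty}\|f\|_{H^2}.\tag{5.3}$$
In particular, strong solutions in the sense of [12] are strong solutions in our sense.

### 5.1 Statement of Main Results

**Theorem 5.2 (Existence of Weak Solutions).** *Let $j\in L^1(\mathbb R^3)$, $v_0\in V$, $\Theta_0\in\mathcal D^0$ and $T>0$. Then (1.1)-(1.2) has a weak solution on $[0,T]$.*

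**Theorem 5.3 (Global Well-Posedness).** *Let $j\in BV(\mathbb R^3)$ and $T>0$.*

*i) For all $v_0\in V$ and $\Theta_0\in\mathcal D^1$ there is a strong solution on $[0,T]$. Its norm in $L^\infty_tH^1\cap L^2_tH^2\cap H^1_tL^2$ is bounded uniformly on bounded sets of data.*

*ii) If $(v_1,\Theta_1)$ is a strong and $(v_2,\Theta_2)$ a weak solution, then*
$$\sup_{[0,T]}\|(v_1-v_2,\Theta_1-\Theta_2)\|\le c\,\|(v_1-v_2,\Theta_1-\Theta_2)(0)\|,$$
*where $c$ depends on the solutions only through their norms. In particular, the strong solution is unique.*

*iii) If $j\in W^{1,1}$, this estimate holds for any two weak solutions.*

**Corollary 5.4 (Small Density Slope Approximation).** *Theorem 5.3 also holds with $\mathbb K_{iso}^{small}$ in place of $\mathbb K_{iso}$. In either version, $L$ may be replaced by a Lipschitz function of $L$ that vanishes at $L=0$.*

**Theorem 5.5 (Generic Non-Existence).** *Let $j=G_\sigma$ with $0\le\sigma\le1$, and let $\partial_S\varrho>0$. There is a dense $G_\delta$-set $\mathcal G\subset\mathcal D^1$ such that, for all $\Theta_0\in\mathcal G$, $v_0\in V$ and $T>0$, there is no strong solution on $[0,T]$. If $\sigma>0$, every weak solution with such data satisfies $\sup_{[0,T]}\|\Theta\|_{H^1}=\infty$.*

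**Corollary 5.6 (Optimal Regularization).** *Let $j=G_\sigma$ and $\partial_S\varrho>0$. Then (1.1)-(1.2) is globally well-posed for data in $V\times\mathcal D^1$ if and only if $\sigma>1$.*

### 5.2 Auxiliary Estimates

For $v\in L^\infty_tV\cap L^2_tH^2$ put $b=1+\|v\|_{H^1}^2\|v\|_{H^2}^2\in L^1(0,T)$. When two velocities occur, $b$ denotes the sum of the two expressions.

**Proposition 5.7 (Cao-Titi).** *Let $v_0\in V$ and $\rho\in L^\infty_tL^\infty\cap L^2_tH^1$ be given. Then (1.1) has a unique solution $v\in C([0,T];V)\cap L^2_tH^2\cap H^1_tL^2$. It is bounded in terms of $T$, $\|v_0\|_{H^1}$ and these two norms of $\rho$. The differences $\hat v,\hat\rho$ of two solutions and their densities satisfy*
$$\tfrac d{dt}\|\hat v\|^2+c^{-1}\|\nabla\hat v\|^2\le cb\|\hat v\|^2+c\|\hat\rho\|^2.\tag{5.4}$$

This is the velocity part of [2, Sections 3-4], where the buoyancy enters only through the stated norms. It is used in the same way in [12].

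Since $|u|\le c\int_{-h}^0(|v|+|\nabla v|)\,dz$, Ladyzhenskaya's inequality on $M$ gives, for every $\varepsilon>0$,
$$\|uf\|^2\le c\|v\|_{H^1}\|v\|_{H^2}\|f\|\|f\|_{H^1}\le\varepsilon\|\nabla f\|^2+c_\varepsilon b\|f\|^2.\tag{5.5}$$

The next three lemmas concern the linear equation
$$\partial_tC+u\cdot\nabla C-\nabla\cdot(K\nabla C)=F\tag{5.6}$$
with the tracer boundary conditions. Here $v\in L^\infty_tV\cap L^2_tH^2$, and $K(x,t)$ is a bounded matrix with $\xi\cdot K\xi\ge\mu|\xi|^2$ that equals $\mathbb K_0$ where $\pi=0$.

**Lemma 5.8 ($H^1$-Estimate).** *Let $\nabla K$ be bounded, $F\in L^2_tL^2$ and $C(0)\in H^1$. Then (5.6) has a unique solution $C\in X$. There is a fixed quadratic form $Y(C)\simeq\|C\|_{H^1}^2$ such that*
$$\tfrac d{dt}Y+c^{-1}\|C\|_{H^2}^2\le cbY+c\big\||\nabla K||\nabla C|\big\|^2+c\|F\|^2,\tag{5.7}$$
*with $c$ independent of $\nabla K$. If $F=0$ and $C(0)$ takes values in $I_C$, then so does $C(t)$.*

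*Proof.* Let $C\in X$ be a solution, and put $C_1=\chi C$ and $C_2=(1-\chi)C$. Since $K=\mathbb K_0$ near the support of $1-\chi$,
$$\partial_tC_1-\nabla\cdot(K\nabla C_1)=F_1,\qquad\partial_tC_2+\mathcal L_0C_2=F_2,$$
with $|F_i|\le|F|+|u||\nabla C|+c(|C|+|\nabla C|)$. Test these equations with $-\Delta C_1$ and $\mathcal L_0C_2$, and test (5.6) with $C$. As $C_1$ has compact support,
$$\int\nabla\cdot(K\nabla C_1)\Delta C_1=\sum_k\int\partial_k(K\nabla C_1)\cdot\nabla\partial_kC_1\ge\mu\|\nabla^2C_1\|^2-\big\||\nabla K||\nabla C|\big\|\,\|\nabla^2C_1\|.$$
With (5.5) this gives (5.7) for $Y=\|C\|^2+\|\nabla C_1\|^2+\|\mathcal L_0^{1/2}C_2\|^2$.

The resulting bound in $X$ is uniform along the family $(su,\,sK+(1-s)\mathbb K_0)$, $0\le s\le1$. The method of continuity therefore gives existence and uniqueness. For the last assertion, test with $(C-\max I_C)_+$ and $(\min I_C-C)_+$. The boundary terms have the right sign because $0\in I_\theta$ and $k_S=0$. ∎

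**Lemma 5.9 (Hölder Estimate).** *Let $C\in X$ solve (5.6) with $F=0$ and values in $I_C$. Let $\Omega'\Subset\Omega$ and $t_0>0$. Then $\sup_{t_0\le t\le T}\|C(t)\|_{C^\alpha(\Omega')}\le c$, where $\alpha>0$ and $c$ depend on $K$ and $v$ only through $\mu$, $\|K\|_{L^\infty}$ and $\|v\|_{L^\infty_tH^1}$.*

*Proof.* We use [16, Theorem 1.1], which concerns $\partial_tC=\nabla\cdot((a+d)\nabla C)$ with $a$ symmetric, bounded and uniformly elliptic, and $d\in L^\infty_tBMO$ skew. It states that non-negative solutions in the energy class that satisfy the local energy inequality obey the parabolic Harnack inequality. The constant depends only on the bounds for $a$ and $d$. The interior Hölder estimate follows by the usual decay of oscillation.

Put $\Psi=\int_{-h}^zv$ and $\mathbb B=\kappa^{-1}\mathbb K_{GM}(\Psi)$. Then $u\cdot\nabla C=\nabla\cdot(\mathbb B\nabla C)$, so (5.6) has the above form with $a+d=K-\mathbb B$. By the trace theorem, $\sup_z\|\nabla\Psi(\cdot,z)\|_{L^2(M)}\le c\|v\|_{H^1}$. Hence
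$$\int_{B_r}|\nabla\Psi|^2\le cr\|v\|_{H^1}^2\qquad\text{for every ball }B_r\subset\Omega .$$
Poincaré's inequality gives $\|\Psi\|_{BMO}\le c\|v\|_{H^1}$. Finally, $(K-\mathbb B)\nabla C\in L^2_tL^2$, so $\pm(C-k)$ satisfies the local energy identity for every constant $k$. ∎

**Lemma 5.10 (Multiplier Estimate).** *Let $C\in L^2_tH^1$ be a weak solution of (5.6) with $F=0$ and values in $I_C$. Let $f\in L^2_tH^1_0$ be bounded, with $\partial_tf\in L^2_tH^{-1}$. Then, with $c$ independent of $f$,*
$$\int_0^t\|f\nabla C\|^2\le c\|f(0)\|^2+c\int_0^t\big(\|\nabla f\|^2+\|\partial_tf\|_{H^{-1}}^2+b\|f\|^2\big).$$

*Proof.* Both $C$ and $f$ are bounded, so mollification in time justifies
$$\tfrac12\tfrac d{dt}\|Cf\|^2=\langle\partial_tC,Cf^2\rangle+\langle\partial_tf,C^2f\rangle .$$
By (5.6), the first term on the right is at most
$$-\mu\|f\nabla C\|^2+c\|f\nabla C\|\big(\|\nabla f\|+\|uf\|\big).$$
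The second is at most $c\|\partial_tf\|_{H^{-1}}(\|f\|_{H^1}+\|f\nabla C\|)$. Apply Young's inequality and (5.5), and integrate. ∎

**Lemma 5.11 (Compactness).** *Let $\Theta_n$ be weak solutions of (1.2) with kernels $j_n\to j$ in $L^1$, drifts $u_n\to u$ weakly-$*$ in $L^\infty_tL^2$, and data converging in $L^2$. Then a subsequence converges in $L^2_tL^2$, and weakly at each time, to a weak solution for $j$ and $u$. The same holds for $j_n=j=G_0$ if $\Theta_n$ is bounded in $L^2_tH^2$.*

*Proof.* By (5.2) and (5.1), $\Theta_n$ is bounded in $L^2_tH^1$ and $\partial_t\Theta_n$ in $L^1_t(H^3)^*$. By the Aubin-Lions-Simon lemma a subsequence converges in $L^2_tL^2$, and then so does $\chi\rho_n$. For a fixed smooth compactly supported kernel, the filtered gradients converge in $L^2_tL^2$. Approximating $j$ in $L^1$ by such kernels, and using the $L^2_tH^1$-bound, we obtain
$$\nabla\tilde\rho_n\to\nabla\tilde\rho\quad\text{in }L^2_tL^2 .$$
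For $G_0$ this follows by interpolation with the $H^2$-bound.

By continuity and linear growth of $\mathbb K$, the tensors converge in $L^2_tL^2$. So the fluxes converge weakly in $L^1$ and (5.1) passes to the limit. This also gives weak convergence at each time. Since $\mathbb K_{iso,n}^{1/2}\nabla C_n\rightharpoonup\mathbb K_{iso}^{1/2}\nabla C$ in $L^2_tL^2$, lower semicontinuity gives (5.2). ∎

### 5.3 Proof of Theorem 5.2

**Step 1:** *Approximate system.* Let $j_n=j*\varphi_{1/n}$, and choose $\Theta_{0,n}\in\mathcal D^1$ converging to $\Theta_0$ in $L^2$. The set
$$\mathcal S=\big\{\Theta'\in L^2_tL^2:\ \Theta'\in I\text{ a.e.},\ \ 2\mu\|\nabla\Theta'\|_{L^2_tL^2}^2\le\|\Theta_{0,n}\|^2\big\}$$
is closed and convex. Given $\Theta'\in\mathcal S$ with density $\rho'$, let $v$ be given by Proposition 5.7, and put $K=\mathbb K(x,\nabla j_n*(\chi\rho'))$. Both $K$ and $\nabla K$ are bounded uniformly on $\mathcal S$.

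Let $\Theta$ solve (5.6) with $F=0$ and datum $\Theta_{0,n}$. By Lemma 5.8 and the energy identity, $\Theta$ lies in $\mathcal S$ and in a fixed bounded subset of $X$. So the map $\Theta'\mapsto\Theta$ has relatively compact range. It is continuous, by compactness and the uniqueness statements of Proposition 5.7 and Lemma 5.8. Schauder's theorem yields a strong solution $(v_n,\Theta_n)$ for the kernel $j_n$, with $\Theta_n\in X$.

**Step 2:** *Passage to the limit.* The densities are bounded in $L^\infty_tL^\infty\cap L^2_tH^1$ independently of $n$. By Proposition 5.7, $v_n$ is bounded in $L^\infty_tH^1\cap L^2_tH^2\cap H^1_tL^2$. A subsequence therefore converges in $L^2_tH^1$, which suffices for the nonlinear term of (1.1). Lemma 5.11 gives the convergence of the tracers and densities. ∎

### 5.4 Proof of Theorem 5.3 and Corollary 5.4

Take $\Theta_{0,n}=\Theta_0$ in Section 5.3. For part i) it suffices to bound $\Theta_n$ in $X$. We drop the index $n$ from the solution, and recall that $\int_0^Tb$ is already bounded.

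Since $|\nabla\tilde\rho|\le|Dj|(\mathbb R^3)\|\rho\|_{L^\infty}$, the tensor $K=\mathbb K(x,\nabla\tilde\rho)$ is uniformly bounded. Put $G=\chi|\nabla\Theta|$. By (4.2), $|\nabla K|\le c\chi\,(1+|\nabla j_n|*G)$. Summing (5.7) over both tracers gives
$$\tfrac d{dt}Y+c^{-1}\|\Theta\|_{H^2}^2\le cbY+c\big\|(\varphi_{1/n}*|Dj|*G)\,G\big\|^2.\tag{5.8}$$

**Step 1:** *$H^1$-bound for short times.* By Lemma 4.2 and (5.3), the last term is at most
$$c\varepsilon^2\|G\|_{L^4}^4+c_\varepsilon\|G\|^3\|\nabla G\|\le c\varepsilon^2\|\Theta\|_{H^2}^2+c_\varepsilon Y^{3/2}\|\Theta\|_{H^2}.$$
Fixing $\varepsilon$ small, we obtain $Y'+c^{-1}\|\Theta\|_{H^2}^2\le cbY+cY^3$. This bounds $\Theta$ in $L^\infty(0,t_0;H^1)\cap L^2(0,t_0;H^2)$, where $t_0>0$ depends only on bounds for $Y(0)$ and $\int_0^Tb$.

**Step 2:** *$H^1$-bound for later times.* Choose $\chi'\in C_c^\infty(\Omega)$ equal to $1$ near the support of $\chi$, and put $f=\chi'\Theta$. For $t\ge t_0$, Lemma 5.9 gives $\|f-\varphi_\ell*f\|_{L^\infty}\le c\ell^\alpha$. Applying (5.3) to this difference, we find
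$$\|G\|_{L^4}^4\le c\ell^{2\alpha}\|\Theta\|_{H^2}^2+c_\ell .$$
The last term of (5.8) is at most $c\|G\|_{L^4}^4$. For small $\ell$ it follows that
$$Y'+c^{-1}\|\Theta\|_{H^2}^2\le cbY+c\qquad\text{on }[t_0,T].$$
Gronwall's inequality bounds $\Theta$ in $L^\infty_tH^1\cap L^2_tH^2$. The equation, (5.3) and (5.5) then bound $\partial_t\Theta$ in $L^2_tL^2$. This proves i).

**Step 3:** *Uniqueness and continuous dependence.* Hats denote the first solution minus the second. The tensors $K_1,K_2$ are bounded, and
$$\partial_t\hat C=\nabla\cdot J_C,\qquad J_C=K_2\nabla\hat C+\hat K\nabla C_1-u_2\hat C-\hat uC_1\in L^2_tL^2 .$$
Define the finite quantities
$$\mathcal E=\|\hat v\|^2+\|\hat\Theta\|^2,\quad D=\int_0^t\big(\|\nabla\hat v\|^2+\|\nabla\hat\Theta\|^2\big),\quad B=\int_0^tb\,\mathcal E,\quad Q=\int_0^t\big\||\hat K||\nabla\Theta_1|\big\|^2 .$$
Test the equation with $\hat C$. The term with $u_2$ vanishes, the boundary term has a good sign, and $\|\hat uC_1\|\le c\|\hat v\|_{H^1}$. Adding a large multiple of (5.4) gives
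$$\mathcal E(t)+D\le c\,(\mathcal E(0)+B+Q).\tag{5.9}$$
By (5.5) we also have $\int_0^t\|J_C\|^2\le c(D+B+Q)$.

For $y\in\mathbb R^3$ and either tracer, put $f_y(x)=\chi(x)\,(\chi\hat C)(x-y)$. Then $\|\partial_tf_y\|_{H^{-1}}\le c\|J_C\|$. Lemma 5.10 yields, uniformly in $y$,
$$\int_0^t\|f_y\nabla\Theta_1\|^2\le c\,(\mathcal E(0)+D+B+Q).\tag{5.10}$$
Since $\varrho$ is Lipschitz, $|\hat K|\le c\chi\,\big((\nu_1+\nu_2)*(\chi|\hat\Theta|)\big)$. We estimate the $\nu_1$-part by Minkowski's inequality and (5.10), and the $\nu_2$-part by Lemma 4.2:
$$Q\le c\varepsilon^2(\mathcal E(0)+D+B+Q)+c_\varepsilon\int_0^t\|\hat\Theta\|\|\hat\Theta\|_{H^1}\|\nabla\Theta_1\|^2 .\tag{5.11}$$
Here $c$ does not depend on $\varepsilon$. For small $\varepsilon$, (5.9), (5.11) and Young's inequality give
$$\mathcal E(t)\le c\,\mathcal E(0)+c\int_0^t\big(b+\|\nabla\Theta_1\|^4\big)\mathcal E,$$
and Gronwall's inequality proves ii). If $j\in W^{1,1}$, the last integrand in (5.11) becomes $\|\hat\Theta\|^2\|\nabla\Theta_1\|^2$. Then only $\Theta_1\in L^2_tH^1$ is needed, which proves iii).

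For $j\in BV$ the gradient $\nabla\tilde\rho$ stays in a fixed bounded set. We have used only that, on this set, $\mathbb K$ is bounded, Lipschitz and uniformly elliptic, and equals $\mathbb K_0$ where $\pi=0$. By (4.1), the tensors of Corollary 5.4 have these properties too. ∎

### 5.5 Proof of Theorem 5.5

#### Step 1: *Reduction to norm inflation*

Let $E_N$ be the set of $\Theta_0\in\mathcal D^1$ for which (1.2) has a weak solution on $[0,1/N]$, for some drift $u$, with
$$\|u\|_{L^\infty_tL^2}\le N,\qquad\sup_t\|\Theta\|_{H^1}\le N,\qquad\text{and, only if }\sigma=0,\quad\|\Theta\|_{L^2_tH^2}\le N .$$
By Lemma 5.11, $E_N$ is closed. We show that it has empty interior. By Baire's theorem, $\mathcal G=\mathcal D^1\setminus\bigcup_NE_N$ then has the asserted properties.

Suppose that $E_N$ contains a non-empty open set $U$. Choose a smooth $\Theta_*\in U$ with values in the interior of $I$ and density $\rho_*$. Choose a ball $B_*$ with centre $x_*$ on which $\pi=\chi=1$.

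Since $\partial_S\varrho>0$, the implicit function theorem gives $\epsilon>0$ and a smooth map $\Phi:\bar\Omega\times[-2\epsilon,2\epsilon]^2\to I$ such that the state $\Phi(x,f,g)$ has density $\rho_*(x)+f$ and temperature $\theta_*(x)+g$. After decreasing $\epsilon$, the chain rule shows that
$$\Phi(\cdot,f,g)\in U\qquad\text{whenever }\|f\|_*,\|g\|_*\le2\epsilon.\tag{5.12}$$
For any $q_*\in\mathbb R^3$, Lemma 4.3 provides $f_b\in C_c^\infty(B_*)$ with $f_b(x_*)=0$ and $\|f_b\|_*\le\epsilon$ such that the smooth *background* $\Theta_b=\Phi(\cdot,f_b,0)$ satisfies
$$\nabla\tilde\rho_b(x_*)=q_*.\tag{5.13}$$
Below, $B_r=B_r(x_*)$ and $\zeta_r=\zeta((\cdot-x_*)/r)$.

#### Step 2: *Eddy-induced shear, the case $0<\sigma\le1$*

**Step 2a:** *A periodic model problem.* Let $\gamma=\kappa/(4s_0^2)$ and $A>0$. Let $s(\tau,\xi_1,\xi_3)$ be the $2\pi$-periodic solution of
$$\partial_\tau s+\gamma Ae^{-K_I\tau}\sin\xi_3\;\partial_1s=K_D\partial_1^2s+K_I\partial_3^2s,\qquad s(0)=\sin\xi_1.\tag{5.14}$$
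For fixed $\tau'$, the $L^2$-energy estimate in the time variable $A\tau$ shows that
$$s(\tau'/A)\to\sin(\xi_1-\gamma\tau'\sin\xi_3)\quad\text{in }L^2\text{ as }A\to\infty .$$
The mean square gradient of this limit is at least $(\gamma\tau')^2/4$.

Let $\epsilon_1>0$ be a small number that depends only on $\epsilon$ and $\zeta$, specified in Step 2b. Let $\langle\cdot\rangle$ denote the mean over a period. By lower semicontinuity we can fix $A$ and $\tau_1\in(0,1]$ such that
$$\Lambda_0:=\Big(\tfrac18\epsilon_1^2\|\zeta\|^2\big\langle|\nabla s(\tau_1)|^2\big\rangle\Big)^{1/2}\ge3N.\tag{5.15}$$

**Step 2b:** *Approximate solution.* For a large parameter $P$, take the background with $q_*=(P,0,-2s_0)$. For a large frequency $\lambda$, put $m_\lambda=\widehat G_\sigma(\lambda e_3)\simeq\lambda^{-\sigma}$, and define an amplitude $a$ and a radius $r$ by
$$a\lambda m_\lambda=A/P,\qquad a\lambda r^{3/2}=\epsilon_1 .$$
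Since $\sigma\le1$, we have $a\le c/P$. For fixed $P$ we have $r\simeq\lambda^{-2\sigma/3}$, so that $r\to0$, $\lambda r\to\infty$ and $a\lambda\to\infty$ as $\lambda\to\infty$.

In the rest of Step 2, $0\le t\le\lambda^{-2}$ and $\lambda$ is large depending on $P$. Constants $c$ are independent of $P$ and $\lambda$, while $c_P$ may depend on $P$. We write $o(1)$ for a quantity that tends to zero, uniformly in $x$ and $t$, when first $\lambda\to\infty$ and then $P\to\infty$. Put
$$f=a\zeta_re^{-K_I\lambda^2t}\sin\lambda z,\qquad g=a\zeta_{r/2}\,s(\lambda^2t,\lambda x_1,\lambda z),\qquad\Theta^a=\Phi(\cdot,f_b+f,g).$$
The $H^1$-norms of $f(0)$ and $g(0)$ are at most $c_\zeta\epsilon_1$, with $c_\zeta$ depending only on $\zeta$. We take $\epsilon_1=\epsilon/(2c_\zeta)$. By (5.12), $\Theta^a(0)\in U$ for large $P$. Let $\Theta$ and $u$ be a corresponding solution and drift from the definition of $E_N$.

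The filtered density gradient of $\Theta^a$ is $q^a=\nabla\tilde\rho_b+\nabla(G_\sigma*f)$. We have
$$|\xi\widehat G_\sigma(\xi)\mp\lambda m_\lambda e_3|\le cm_\lambda|\xi\mp\lambda e_3| .$$
For $|\xi\mp\lambda e_3|\le\lambda/2$ this is the mean value theorem. Otherwise it follows from $|\xi|\widehat G_\sigma(\xi)\le m_\lambda\max(\lambda,|\xi|)$. Fourier inversion therefore gives, uniformly on $\mathbb R^3$,
$$\nabla(G_\sigma*f)=\frac AP\Big(\zeta_re^{-K_I\lambda^2t}\cos(\lambda z)\,e_3+O\big((\lambda r)^{-1}\big)\Big).$$
Near $q_*$ the slope is $-q_h/q_3$. By (5.13) and Taylor's formula, on $B_r$,
$$L(x,q^a)=\Big(\frac P{2s_0}+\zeta_r\omega\Big)e_1+o(1),\qquad\omega=\frac A{4s_0^2}e^{-K_I\lambda^2t}\cos\lambda z .$$
In particular $\mathbf n=-e_1+o(1)$ there. So $K^a=\mathbb K(x,q^a)$ satisfies, on $B_r$,
$$K^a=\mathbb K_{GM}\Big(\frac P{2s_0}e_1\Big)+K^\sharp+o(1),\qquad K^\sharp=\operatorname{diag}(K_D,K_I,K_I)+\mathbb K_{GM}(\zeta_r\omega e_1).\tag{5.16}$$
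On $B_r$ we have $|q^a|\le2P$ and $|\nabla\Theta^a|\le ca\lambda$. Outside $B_r$ both quantities are at most $c_P$. Hence, on all of $\Omega$,
$$|\nabla\Theta^a|\le c\lambda,\qquad(1+|q^a|)|\nabla\Theta^a|\le c\lambda^\sigma.\tag{5.17}$$

**Step 2c:** *The residual.* For either tracer and $\psi\in H^1$ put
$$\mathcal R(\psi)=\int_\Omega\partial_tC^a\psi+(K^a\nabla C^a-uC^a)\cdot\nabla\psi+k_C\int_{\Gamma_u}C^a\psi .$$
With $\|\psi\|_\lambda=\|\nabla\psi\|+\lambda\|\psi\|$, we claim that
$$|\mathcal R(\psi)|\le o(1)\|\psi\|_\lambda.\tag{5.18}$$
Write $C^a=C_b+C'$, where $C'$ has compact support in $B_r$ and $|C'|\le ca$.

The drift term equals $\int(u\cdot\nabla C_b)\psi-\int uC'\cdot\nabla\psi$. It is bounded by $c_P\|\psi\|+ca\|\nabla\psi\|$, which is $o(1)\|\psi\|_\lambda$.

In the diffusion term for $C_b$ we may replace $K^a$ by $K_b=\mathbb K(x,\nabla\tilde\rho_b)$, because
$$\|K^a-K_b\|\le c_P\|f\|_{H^{1-\sigma}}\le c_P\lambda^{-\sigma}.$$
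The functional $\psi\mapsto\int K_b\nabla C_b\cdot\nabla\psi+k_C\int_{\Gamma_u}C_b\psi$ belongs to $(H^1)^*$ and is independent of $\lambda$. As $L^2$ is dense in $(H^1)^*$, it is $o(1)\|\psi\|_\lambda$.

It remains to estimate $\int\partial_tC'\psi+K^a\nabla C'\cdot\nabla\psi$. The large first matrix in (5.16) is constant and skew, so it contributes exactly zero. Let $\alpha_1,\alpha_2$ be the derivatives of the relevant component of $\Phi$ with respect to $f,g$ at $(x_*,0,0)$, and put $C''=C'-\alpha_1f-\alpha_2g$. Since $f_b(x_*)=0$ and $a=o(1)$, the chain rule gives
$$|\nabla C''|+\lambda^{-1}|\partial_tC''|\le o(1)\,a\lambda .$$
The matrix $K^\sharp$ is bounded, and $a\lambda|B_r|^{1/2}\le c$. Up to $o(1)\|\psi\|_\lambda$, we are therefore left with
$$\int\psi\,\big(\partial_t-\nabla\cdot K^\sharp\nabla\big)(\alpha_1f+\alpha_2g).$$
The terms in which no derivative falls on a cut-off cancel. For $f$ this holds because its profile is independent of $x_1$ and solves the heat equation with diffusivity $K_I$. For $g$ it is (5.14), since $\zeta_r=1$ on the support of $g$. The other terms are $O(a\lambda/r)$ on $B_r$, so their $L^2$-norm is $O(1/r)=o(1)\lambda$. This proves (5.18).

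**Step 2d:** *Stability and conclusion.* Let $\hat\Theta=\Theta-\Theta^a$, let $\hat\rho$ be the difference of the densities, and let $K=\mathbb K(x,\nabla\tilde\rho)$. Combine (5.2) with (5.1) for $\psi=C^a$. Since $\hat\Theta(0)=0$, we obtain
$$\tfrac12\|\hat C(t)\|^2+\mu\int_0^t\|\nabla\hat C\|^2\le-\int_0^t\Big(\mathcal R(\hat C)+\int_\Omega(K-K^a)\nabla C^a\cdot\nabla\hat C\Big).$$
We have $\|\hat\rho\|\le c\|\hat\Theta\|$, and $\|\hat\rho\|_{H^1}\le c\|\hat\Theta\|_\lambda$ by the first bound in (5.17). By (4.2), the second bound in (5.17), and interpolation,
$$\|(K-K^a)\nabla C^a\|\le c\lambda^\sigma\|\chi\hat\rho\|_{H^{1-\sigma}}\le c\,(\lambda\|\hat\Theta\|)^\sigma\|\hat\Theta\|_\lambda^{1-\sigma}.$$
As $\sigma>0$, Young's inequality and (5.18) give
$$\|\hat\Theta(t)\|^2\le\int_0^t\big(c\lambda^2\|\hat\Theta\|^2+o(1)\big).$$
Hence $\lambda\|\hat\Theta(t)\|=o(1)$ for $t\le\lambda^{-2}$.

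Now take $t=\tau_1\lambda^{-2}$. Since $g=\theta-\theta_*-\hat\theta$, $\|\Delta g\|\le c\lambda$ and $\Theta_*\in E_N$,
$$\|\nabla g\|^2=\int\nabla(\theta-\theta_*)\cdot\nabla g+\int\hat\theta\,\Delta g\le2N\|\nabla g\|+o(1).$$
But $\lambda r\to\infty$, so averaging over the periods gives $\|\nabla g\|\to\Lambda_0$. Thus $\Lambda_0\le2N$, which contradicts (5.15).

#### Step 3: *Backward diffusion, the case $\sigma=0$*

**Step 3a:** *The density equation.* On $B_*$ we write $\mathbb K(q)$ for $\mathbb K(x,q)$ and put $\mathcal F(\beta,q)=\mathbb K(q)(q-\beta e_3)$. Consider a solution as in the definition of $E_N$. By (5.3), $\|\nabla^2\rho\|_{L^2_tL^2}^2\le c_N$ and $\partial_t\Theta\in L^2_t(H^1)^*$. The chain rule gives, on $B_*$,
$$\partial_t\rho=\nabla\cdot\mathcal F\big(\varrho_z(\Theta,z),\nabla\rho\big)+\Sigma,\qquad\Sigma=-\sum_C\big(\varrho_C\,u\cdot\nabla C+\mathbb K\nabla C\cdot\nabla[\varrho_C(\Theta,z)]\big).\tag{5.19}$$
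Subscripts on $\varrho$ denote partial derivatives. The cubic terms $\sum_{C,C'}\varrho_{CC'}\mathbb K_{GM}\nabla C\cdot\nabla C'$ cancel by skew-symmetry. Hence $\Sigma$ and the flux are bounded in $L^\infty_tL^1$.

Likewise, (5.1) gives $\|\Theta(t)-\Theta(0)\|_{(H^3)^*}\le ct$. Together with the $H^1$-bound this implies
$$\|\Theta(t)-\Theta(0)\|\to0\quad\text{as }t\to0,\text{ uniformly over all such solutions}.\tag{5.20}$$

Let $\beta_*$ be the value of $\varrho_z(\Theta_*,z)$ at $x_*$. For large $P$,
$$\mathcal F_3\big(\beta_*,(P,0,-s_0)\big)=\kappa P^2/s_0+O(P),\qquad\mathcal F_3\big(\beta_*,(P,0,-s_0+\epsilon_0)\big)=O(1).$$
So there are $q_*$ and $d>0$ such that
$$\partial\mathcal F_3/\partial q_3\,(\beta,\bar q)<0\qquad\text{for }|\beta-\beta_*|\le d,\ |\bar q-q_*|\le4d.\tag{5.21}$$
The map $\mathcal F$ is smooth and grows at most quadratically in $q$. Thus, for such $\beta,\bar q$ and all $q\in\mathbb R^3$,
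$$|\mathcal F(\beta,q)-\mathcal F(\beta,\bar q)-D_q\mathcal F(\beta,\bar q)(q-\bar q)|\le c|q-\bar q|^2.\tag{5.22}$$
Take the background (5.13) for this $q_*$, and put $\beta_b=\varrho_z(\Theta_b,z)$. Fix $r$ such that $|\nabla\rho_b-q_*|\le d$ and $|\beta_b-\beta_*|\le d$ on $B_r\subset B_*$. Let $B'=B_{r/4}$.

**Step 3b:** *Lacunary data.* We shall choose large parameters $T_1,R,m,\lambda_1$, in this order. Constants $c$ are independent of all four. Now $o(1)$ refers to $\lambda_1\to\infty$ with the other three fixed. Put
$$\lambda_{k+1}=\lambda_k^4,\qquad t_k=T_1\lambda_k^{-2},\qquad\delta=\epsilon_1m^{-1/2},\qquad f=\delta\zeta_r\sum_{k=1}^m\lambda_k^{-1}\sin\lambda_kz .$$
Then $\|f\|_{L^\infty}=o(1)$ and $\|\nabla f\|^2=\frac12\epsilon_1^2\|\zeta_r\|^2+o(1)$. We fix $\epsilon_1>0$, independently of the four parameters, such that for large $\lambda_1$
$$\|f\|_*\le\epsilon,\qquad\|\nabla f\|^2\le d^2|B'|/4 .$$
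By (5.12), the datum $\Phi(\cdot,f_b+f,0)$ lies in $E_N$. Let $\Theta$ be a corresponding solution.

The intervals $(t_{k+1},t_k)$ are disjoint. So for some $k\le m$, the interval $\mathcal J=(t_{k+1},t_k)$ satisfies
$$\int_{\mathcal J}\|\nabla^2\rho\|^2\le c_N/m=c_N\epsilon_1^{-2}\delta^2 .$$
Write $\lambda=\lambda_k$ and $\ell=R/\lambda$.

**Step 3c:** *Choice of a point.* For $x\in B'$, let $\langle\cdot\rangle_x$ denote the mean over $B_\ell(x)\subset B_{r/2}$. On this ball we write (5.19) as
$$\partial_t\rho=\nabla\cdot\big(\mathcal F(\beta_b(x),\nabla\rho)+F_x\big)+\Sigma,\qquad|F_x|\le c(1+|\nabla\rho|)(\ell+|\Theta-\Theta_b|).\tag{5.23}$$
Define
$$H=\langle|\nabla^2\rho|^2\rangle_x^{1/2},\qquad e=\langle|F_x|+\ell|\Sigma|\rangle_x,\qquad\bar q=(\varphi_\ell*\nabla\rho)(x).$$
By (5.20), $\int_{B'}e\,dx\le c(\ell+\|\Theta(t)-\Theta_b\|)=o(1)$, uniformly for $t\le t_1$. Put $\Lambda=4c_N/(\epsilon_1^2|B'|)$. By Chebyshev's inequality, each of the conditions
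$$\int_{\mathcal J}H^2\le\Lambda\delta^2,\qquad\lambda^2\int_{\mathcal J}e\le o(1),\qquad|\bar q(0)-q_*|\le2d\tag{5.24}$$
fails on at most a quarter of $B'$. Fix a point $x$ at which all three hold.

**Step 3d:** *A vertical oscillation that cannot decay.* Put
$$\psi(y)=e^{-i\lambda y_3}\varphi_\ell(x-y),\qquad W(t)=\lambda^{-1}\int\rho\,\partial_3^2\psi\,dy .$$
Then $|\nabla^n\psi|\le c\lambda^n\ell^{-3}$ for $n\le3$. Integration by parts gives, for almost every $t$,
$$|W|\le cH/\lambda.\tag{5.25}$$

At $t=0$ we have $\partial_3^2\rho=\partial_3^2\rho_b-\delta\sum_n\lambda_n\sin\lambda_nz$ on $B_\ell(x)$. The term $n=k$ contributes at least $\frac\delta2(1-|\widehat\varphi(2Re_3)|)$ in modulus to $W(0)$. The background and the terms $n<k$ contribute $o(1)$. So do the terms $n>k$, after two integrations by parts.

The $L^1$-bounds in (5.19) give $|W'|+|\bar q'|\le c\lambda^5$, while $t_{k+1}=T_1\lambda^{-8}$. Hence, for large $R$ and $\lambda_1$,
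$$|W(t_{k+1})|\ge\delta/3,\qquad|\bar q(t_{k+1})-q_*|<3d.\tag{5.26}$$

Consider $t\in\mathcal J$ with $|\bar q-q_*|\le4d$, and put $(a_{in})=D_q\mathcal F(\beta_b(x),\bar q(t))$. We expand the flux in (5.23) by (5.22), and use Poincaré's inequality $\langle|\nabla\rho-\bar q|^2\rangle_x\le c\ell^2H^2$. The linear part of the flux contributes to $W'$ the amount
$$\lambda^{-1}\sum_{i,n}a_{in}\int\partial_i\partial_n\rho\;\partial_3^2\psi=\lambda^{-1}\sum_{i,n}a_{in}\int\partial_3^2\rho\;\partial_i\partial_n\psi=-a_{33}\lambda^2W+O(H/\ell).$$
The quadratic remainder contributes $O(\lambda^2\ell^2H^2)$, and $F_x$ and $\Sigma$ contribute $O(\lambda^2e)$. In the same way, $|\bar q'|\le c(H/\ell+H^2+\ell^{-2}e)$. Altogether,
$$|W'+a_{33}\lambda^2W|+|\bar q'|\le c\big(\lambda H/R+R^2H^2+\lambda^2e\big).$$
By (5.24), the integral of the right-hand side over $\mathcal J$ is at most
$$c\big(\sqrt{T_1\Lambda}/R+R^2\Lambda\delta\big)\delta+o(1).$$
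Given $T_1$, choose $R$, then $m$, then $\lambda_1$ so large that this is at most $\min(d,\delta/12)$.

By (5.26) and continuity, $|\bar q-q_*|<4d$ throughout $\mathcal J$. Thus $a_{33}<0$ by (5.21), so the term $-a_{33}\lambda^2W$ can only increase $|W|$. It follows that $|W|\ge\delta/4$ on $\mathcal J$. Now (5.24) and (5.25) yield
$$\Lambda\delta^2\ge\int_{\mathcal J}H^2\ge c^{-1}\lambda^2|\mathcal J|\,\delta^2\ge(2c)^{-1}T_1\delta^2 .$$
Since $\Lambda$ and $c$ do not depend on $T_1$, this is false for large $T_1$. Hence $E_N$ has empty interior in this case too. ∎

Corollary 5.6 follows from Theorems 5.3 and 5.5, because $G_\sigma\in W^{1,1}$ for $\sigma>1$.

**Remark 5.12 (Scope of the Optimality).** The data constructed in Steps 2 and 3 are smooth. So for $\sigma\le1$ no bound on strong solutions in terms of the $H^1$-norm of the data is possible, even for smooth data and short times. We do not decide whether an individual smooth datum can develop a singularity when $0<\sigma\le1$, and we do not claim that every kernel outside $BV$ fails. Step 2 uses that the slope in the full tensor of [12] is not capped. With a capped slope, Corollary 5.4 gives sufficiency, but we have not determined the threshold.
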